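\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tPoA}{t\text{-}PoA}
\newcommand{\mPoA}{m\text{-}PoA}

\begin{document}

\title{The Price of Anarchy of Bicriteria Nash Flows over Time\\ in General Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the bicriteria fluid queuing model of Oosterwijk, Schmand and Schr\"oder, every user takes a cheapest route among those that meet a common deadline. The price of anarchy of this model is known to be constant on parallel paths and unbounded on series-parallel networks. We determine how it depends on the network. If no path contains more than $k$ vertices with several outgoing edges, then the price of anarchy is at most $k+1$ for both throughput and makespan, and this is tight for both. For throughput, the bound gives the exact value on every acyclic graph. For makespan a different parameter is decisive: on every acyclic graph the price of anarchy is within a constant factor of the Strahler number. Finally, zero transit times hardly help, as the worst case then still lies between $k$ and $k+1$.
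\end{abstract}

\section{Introduction}

Traffic jams build up and dissolve over time, and they result from the route choices of many independent drivers. The deterministic fluid queuing model, which goes back to Vickrey~\cite{vickrey}, captures both features. In its classical version every user wants to arrive as early as possible. The resulting equilibria were characterized by Koch and Skutella~\cite{ks} and shown to exist by Cominetti et al.~\cite{ccl}.

The inefficiency of these equilibria is measured by the \emph{price of anarchy} ($PoA$). The throughput-$PoA$ compares the amounts of flow that an optimum and an equilibrium deliver by a given time. The makespan-$PoA$ compares the times they need for a given amount. In the classical model the former is unbounded~\cite{ks}. The latter is at most $\e/(\e-1)$ if one may first reduce the capacities~\cite{bfa} or the inflow rate~\cite{cco}. Without such changes this bound is known for certain series-parallel graphs~\cite{cco,cdw}, and a monotonicity conjecture that would have given it in general has recently been refuted, as reported in~\cite{grv}.

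Oosterwijk, Schmand and Schr\"oder~\cite{oss} introduced a bicriteria version of the model, in which users minimize a cost subject to a deadline. For parallel path networks they proved tight bounds of $2$ on the throughput-$PoA$ and of $\e/(\e-1)$ on the makespan-$PoA$. With zero transit times, their throughput bound drops to $\e/(\e-1)$ as well. They also constructed series-parallel networks with $k$ binary choices in which both ratios are at least $1+k/2$. We know of no upper bound in their model for any network other than parallel paths.

In this paper we bound both prices of anarchy on all directed graphs and give matching lower bounds. Two parameters of the graph $G$ appear. A \emph{fork} is a vertex with at least two outgoing edges, and the \emph{fork depth} $k(G)$ is the largest number of forks on a path from the source to the sink. For the second parameter, imagine that one outgoing edge at each vertex is signposted towards the sink. Then $\sigma(G)$ is the largest number of signs that a path can ignore, when the signs are placed so as to minimize this number. On acyclic graphs $\sigma(G)$ is the Strahler number~\cite{strahler,els}. Writing $\tPoA(G)$ and $\mPoA(G)$ for the worst cases over all instances on $G$, we prove the following.
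\begin{enumerate}
\item[(i)] Every graph satisfies $\mPoA(G)\le\tPoA(G)\le k(G)+1$. For every value of $k(G)$ this is tight for both objectives (Theorem~\ref{thm:fork}).
\item[(ii)] Every acyclic graph satisfies $\tPoA(G)=k(G)+1$ (Theorem~\ref{thm:exact}).
\item[(iii)] Every graph satisfies $\mPoA(G)\le 6\sigma(G)+2$, and every acyclic graph satisfies $\mPoA(G)\ge\sigma(G)/32$ (Theorems~\ref{thm:sigma} and~\ref{thm:sigmalow}).
\item[(iv)] With zero transit times, the worst case of either objective over graphs of fork depth at most $k$ lies between $k$ and $k+1$ (Theorem~\ref{thm:zero}).
\end{enumerate}
Parallel path networks have fork depth at most $1$, so (i) contains the bound of $2$ from~\cite{oss}, and (ii) identifies all acyclic graphs on which that bound holds. By (iii), the makespan-$PoA$ of an acyclic graph is at most logarithmic in the number of paths, and it can be constant while the throughput-$PoA$ is arbitrarily large. A classical Nash flow is a bicriteria Nash flow for zero costs, so all upper bounds apply to the classical model too.

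Our upper bounds compare vertex labels of the equilibrium with an optimal static flow, in the spirit of~\cite{bfa,cco}. The labels are latest departure times, which Graf et al.~\cite{grv} also use for equilibria with tolls. The new ingredient is to track the volume by which a stream of traffic exceeds a reference rate. Delaying the last user consumes this excess, and merging streams cannot create it. For the lower bound in (iii), the transit times and capacities are obtained from a fixed point.

Some questions remain open. We have not determined the best constants in (iii) or the exact value in (iv). For an individual graph with cycles, or an individual graph with zero transit times, we have no matching lower bound in general. The lower bounds in (iii) and (iv) use ties between path costs, which the model allows, whereas those in (i) and (ii) do not need ties.

Section~\ref{sec:model} recalls the model, Section~\ref{sec:structure} develops the structural tools, and Section~\ref{sec:poa} proves the bounds.

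\section{The model}\label{sec:model}

We use the model of~\cite{oss}. Let $G=(V,E)$ be a finite directed graph, possibly with parallel edges, with a source $s$ and a sink $t\neq s$. Paths are simple, and $\PP$ is the set of $s,t$-paths. We delete all vertices and edges that lie on no such path, so no edge enters $s$ or leaves $t$. The sets of edges entering and leaving $v$ are $\delta^-(v)$ and $\delta^+(v)$, and we write $(a)_+=\max\{a,0\}$.

An \emph{instance} on $G$ gives each edge a transit time $\tau_e\ge0$, a capacity $\nu_e>0$ and a cost $c_e\ge0$. It also specifies an inflow rate $u>0$ and a deadline $D$, which we assume to exceed the transit time of some $s,t$-path. From time $0$ on, flow leaves $s$ at rate $u$. A \emph{flow over time} divides this inflow among the paths, and a \emph{particle} is described by its path $P$ and its departure time $\theta$.

Each edge $e$ has an inflow rate $f_e^+$, an outflow rate $f_e^-$ and a queue $z_e$, all of which vanish at negative times. Flow is conserved at every vertex other than $s$ and $t$, and for almost all $\xi$,
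\[
z_e'(\xi)=f_e^+(\xi)-f_e^-(\xi+\tau_e)\;,\qquad
f_e^-(\xi+\tau_e)=\begin{cases}\nu_e&\text{if }z_e(\xi)>0\;,\\ \min\{f_e^+(\xi),\nu_e\}&\text{if }z_e(\xi)=0\;.\end{cases}
\]
The function $z_e$ is locally absolutely continuous. Queues are first-in-first-out, so a particle that enters $e$ at time $\xi$ leaves it at time $T_e(\xi)=\xi+z_e(\xi)/\nu_e+\tau_e$. The function $T_e$ is continuous and non-decreasing; see~\cite{ccl}. Composing these functions along $P$ gives the time $\ell_v^P(\theta)$ at which the particle reaches $v\in P$. The particle is \emph{on time} if $\ell^P_t(\theta)<D$. Statements about particles are understood up to null sets.

\begin{definition}
A flow over time $f$ is a \emph{Nash flow} if every particle that can be on time on some path uses a path of minimum total cost among those on which it is on time. The volume of the particles that are on time is denoted by $M_f$.
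\end{definition}

The benchmark is an earliest arrival flow, as in~\cite{oss}. As usual, such a flow may hold particles back at the source. Call a static flow $x$ \emph{feasible} if it is a sum of flows on $s,t$-paths, satisfies $x_e\le\nu_e$ for all $e$, and has value $|x|\le u$. By the theorem of Ford and Fulkerson~\cite{ff}, in its continuous version~\cite{ft}, the largest volume that can reach $t$ by time $T\ge0$ is
\begin{equation}\label{eq:ff}
M^*(T)=\max_{x\text{ feasible}}\Big(|x|\,T-\sum_{e\in E}\tau_ex_e\Big)\;.
\end{equation}
For $M>0$ let $D^*(M)$ be the time with $M^*(D^*(M))=M$. We define
\[
\tPoA(G)=\sup\frac{M^*(D)}{M_f}\;,\qquad \mPoA(G)=\sup\frac{D}{D^*(M_f)}\;,
\]
where both suprema range over all instances on $G$ and all their Nash flows $f$. The function $M^*$ is convex with $M^*(0)=0$, and $D^*(M_f)\le D$. Hence
\begin{equation}\label{eq:compare}
\frac{D}{D^*(M_f)}\le\frac{M^*(D)}{M_f}\;.
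\end{equation}
If all transit times are zero, then $M^*$ is linear and equality holds.

\begin{definition}
A \emph{fork} is a vertex $v$ with $|\delta^+(v)|\ge2$, and $k(G)$ is the maximum number of forks on a path in $\PP$. A \emph{default tree} is a set $B\subseteq E$ that contains no cycle and contains exactly one edge leaving each vertex $v\neq t$. We set
\[
\sigma(G)=\min_{B\text{ default tree}}\ \max_{P\in\PP}\,|P\setminus B|\;.
\]
\end{definition}
Every edge outside $B$ leaves a fork, so $\sigma(G)\le k(G)$.

\section{Structure of Nash flows}\label{sec:structure}

We first show that in a Nash flow the deadline at the sink induces a deadline at every vertex. After that we prove a converse, which certifies the equilibria in our lower bounds.

\begin{lemma}\label{lem:labels}
For every Nash flow $f$ there are labels $\lambda_v\le D$, $v\in V$, with $\lambda_s=M_f/u>0$ and $\lambda_t=D$, such that
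\begin{equation}\label{eq:label}
T_e(\lambda_v)\ge\lambda_w\qquad\text{for all }e=(v,w)\in E\;.
\end{equation}
Moreover, a particle reaches a vertex $v$ of its path before $\lambda_v$ if and only if it is on time.
\end{lemma}
\begin{proof}
Let $A_v(\xi)$ be the earliest time at which $t$ can be reached when leaving $v$ at time $\xi$. This function is continuous and non-decreasing, satisfies $A_v(\xi)\ge\xi$, and tends to $-\infty$ as $\xi\to-\infty$. We can therefore define $\lambda_v=\min\{\xi\mid A_v(\xi)\ge D\}$, and we have $\lambda_v\le D=\lambda_t$. Removing a cycle from a walk does not delay the arrival. Hence $A_v(\xi)\le A_w(T_e(\xi))$ for $e=(v,w)$, which gives~\eqref{eq:label}.

For a particle that enters $P$ at time $\theta$, the values $A_v(\ell_v^P(\theta))$ are thus non-decreasing along $P$, from $A_s(\theta)$ to $\ell_t^P(\theta)$. If $\theta\ge\lambda_s$, they are all at least $D$. If $\theta<\lambda_s$, the particle can be on time, so it is, and they are all smaller than $D$. This proves the last statement.

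Finally, no flow reaches a vertex earlier than its $\tau$-distance from $s$. A particle leaving at time $0$ along a shortest path therefore meets no queue. So $A_s(0)<D$, which gives $\lambda_s>0$ and $M_f=u\lambda_s$.
\end{proof}

\begin{lemma}\label{lem:cert}
Let $G$ be acyclic and let $\lambda\in\mathbb{R}^V$ satisfy $\lambda_s>0$ and $\lambda_t=D$. Route only the inflow of the interval $[0,\lambda_s)$. Suppose that~\eqref{eq:label} holds for this flow and that all flow arriving at a vertex $v$ does so before $\lambda_v$. Then, however the later inflow is routed, \eqref{eq:label} remains true, the particles $\theta<\lambda_s$ are on time, and no later particle can be on time. In particular, for zero costs we obtain a Nash flow with $M_f=u\lambda_s$.
\end{lemma}
\begin{proof}
We show by induction along a topological order that the flow reaching $v$ before $\lambda_v$ is unchanged and that no later particle is part of it. This is true for $s$. If it is true for $v$, then on each edge $e=(v,w)$ the function $T_e$ is unchanged up to time $\lambda_v$. So the original particles leave $e$ as before, and the later ones leave no earlier than $T_e(\lambda_v)\ge\lambda_w$. This completes the induction. Applying~\eqref{eq:label} along a path $P$ gives $\ell_t^P(\theta)\ge D$ for all $\theta\ge\lambda_s$.
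\end{proof}

When applying Lemma~\ref{lem:cert}, we only say how each vertex divides its incoming flow at each time. Splitting the particles in these proportions defines the path inflows.

\subsection{The excess of a stream}

Fix a Nash flow $f$ with labels as in Lemma~\ref{lem:labels}, and write $M=M_f$. For $e=(v,w)$ let
\[
d_e=(\lambda_w-\lambda_v-\tau_e)_+\;,\qquad m_e=\int_{-\infty}^{\lambda_v}f_e^+(\xi)\diff\xi\;,\qquad W_e=\int_{-\infty}^{\lambda_v}z_e(\xi)\diff\xi\;.
\]
By~\eqref{eq:label} we have $z_e(\lambda_v)\ge\nu_ed_e$. The flow that enters $e$ before $\lambda_v$ is on time. It has total volume $M$ in the network, moves during $[0,D]$, and each of its particles is in at most one queue at a time. Therefore
\begin{equation}\label{eq:count}
\sum_{e\in F}m_e\le M\cdot\max_{P\in\PP}|P\cap F|\quad\text{for all }F\subseteq E\;,\qquad\text{and}\qquad\sum_{e\in E}W_e\le MD\;.
\end{equation}
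For every feasible static flow $x$, telescoping the labels gives
\begin{equation}\label{eq:static}
|x|\,D-\sum_{e}\tau_ex_e=|x|\,\lambda_s+\sum_{e=(v,w)}x_e(\lambda_w-\lambda_v-\tau_e)\le|x|\,\lambda_s+\sum_ex_ed_e\;.
\end{equation}
Our task is to bound the last sum.

\begin{definition}
The incoming and outgoing \emph{excess} of $e=(v,w)$ over a rate $r\ge0$ are
\[
X_e^+(r)=\int_{-\infty}^{\lambda_v}\big(f_e^+(\xi)-r\big)_+\diff\xi\;,\qquad X_e^-(r)=\int_{-\infty}^{\lambda_w}\big(f_e^-(\xi)-r\big)_+\diff\xi\;.
\]
\end{definition}

Clearly $X_e^+(r)\le m_e$. Flow conservation and the inequality $(a+b)_+\le(a)_++(b)_+$ show that excess is not created at a vertex:
\begin{align}
X_e^+\Big(\sum_{e'\in\delta^-(v)}r_{e'}\Big)&\le\sum_{e'\in\delta^-(v)}X_{e'}^-(r_{e'})&&\text{for }e\in\delta^+(v),\ v\ne s,\text{ and all }r_{e'}\ge0\;,\label{eq:merge}\\
X_e^+(r)&\le(u-r)\lambda_s&&\text{for }e\in\delta^+(s)\text{ and }0\le r\le u\;.\label{eq:source}
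\end{align}
The next lemma shows that the delay $d_e$ has to be paid for with excess.

\begin{lemma}\label{lem:excess}
Let $e=(v,w)$ be an edge, $r\ge0$ and $\Lambda>0$.
\begin{enumerate}
\item[(a)] If $r\le\nu_e$, then $r\,d_e\le X_e^+(r)-X_e^-(r)$.
\item[(b)] If $r>\nu_e$, then $\nu_ed_e\le X_e^+(r)+\Lambda(r-\nu_e)+W_e/\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g(\xi)=f_e^-(\xi+\tau_e)\le\nu_e$, so that $z_e'=f_e^+-g$.

For (a), we claim that $(g-r)_++z_e'\le(f_e^+-r)_+$ almost everywhere. Where $z_e>0$ we have $g=\nu_e\ge r$, and the left-hand side equals $f_e^+-r$. Almost everywhere on the set where $z_e=0$ we have $z_e'=0$ and hence $g=f_e^+$. This proves the claim. Integrating it and using $\lambda_w-\tau_e\le\lambda_v+d_e$, we obtain
\[
X_e^-(r)\le\int_{-\infty}^{\lambda_v}(g-r)_+\diff\xi+(\nu_e-r)d_e\le X_e^+(r)-z_e(\lambda_v)+(\nu_e-r)d_e\le X_e^+(r)-r\,d_e\;.
\]

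For (b), choose $\xi\in[\lambda_v-\Lambda,\lambda_v]$ with $z_e(\xi)\le W_e/\Lambda$. Almost everywhere we have $z_e'\le(f_e^+-\nu_e)_+\le(f_e^+-r)_++(r-\nu_e)$. Integrating from $\xi$ to $\lambda_v$ gives
\[
\nu_ed_e\le z_e(\lambda_v)\le W_e/\Lambda+X_e^+(r)+\Lambda(r-\nu_e)\;.\qedhere
\]
\end{proof}

\section{Price of Anarchy}\label{sec:poa}

We start with two upper bounds that hold on all graphs. We then show that they are attained on each acyclic graph, the first exactly and the second up to a constant factor. Networks without transit times come last.

\subsection{General networks}

\begin{theorem}\label{thm:fork}
Every graph $G$ satisfies $\mPoA(G)\le\tPoA(G)\le k(G)+1$. For every $k\ge1$ this is tight for both objectives among series-parallel graphs of fork depth $k$.
\end{theorem}
\begin{proof}
The first inequality is~\eqref{eq:compare}. Consider a Nash flow with $M=M_f=u\lambda_s$, and let $x$ attain the maximum in~\eqref{eq:ff} for $T=D$. By Lemma~\ref{lem:excess}(a),
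\[
\sum_ex_ed_e\le\sum_eX_e^+(x_e)-\sum_eX_e^-(x_e)\;.
\]
We bound each term $X_e^+(x_e)$ according to the tail $v$ of $e$. If $v$ is a fork, the term is at most $m_e$. If $v=s$ is not a fork, then $x_e=|x|$ and the term is at most $(u-|x|)\lambda_s$ by~\eqref{eq:source}. In the remaining case $x_e=\sum_{e'\in\delta^-(v)}x_{e'}$, and the term is at most $\sum_{e'\in\delta^-(v)}X_{e'}^-(x_{e'})$ by~\eqref{eq:merge}. Each edge $e'$ occurs in at most one such sum. Applying~\eqref{eq:count} to the edges that leave forks, we get
\[
\sum_ex_ed_e\le(u-|x|)\lambda_s+k(G)\,M\;.
\]
Now~\eqref{eq:static} gives $M^*(D)\le u\lambda_s+k(G)M=(k(G)+1)M$. Tightness is shown in Example~\ref{ex:tight}.
\end{proof}

\begin{example}\label{ex:tight}
We refine the construction in~\cite[Theorem~4.1]{oss} by using $N\ge2$ parallel edges instead of two. Connect $k$ copies of the block in Figure~\ref{fig:block} in series, with $s=v_1$ and $t=v_{k+1}$. The parallel edges of a block are numbered $j=0,\dots,N-1$, and edge $j$ has transit time $(N-1-j)/N$. All capacities are $1$ and $u=1$. Let $p_i=(i-1)(1-1/N)$ and $D=p_{k+1}+1$.

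Suppose flow reaches $v_i$ at rate $1$ during $[p_i,p_i+1)$, as it does for $i=1$. Send the part that arrives during $[p_i+j/N,\,p_i+(j+1)/N)$ into edge $j$. Then all flow reaches $w_i$ during $[p_{i+1},\,p_i+1)$, and it reaches $v_{i+1}$ at rate $1$ during $[p_{i+1},p_{i+1}+1)$. Lemma~\ref{lem:cert} applies with $\lambda_{v_i}=\lambda_{w_i}=p_i+1$ and gives a Nash flow with $M_f=1$. There is a path with zero transit time, so $D^*(1)=1$ and $M^*(D)=D$. Both ratios are equal to $1+k(1-1/N)$, which tends to $k+1$.

Ties are not needed here. Give edge $j$ of block $i$ the cost $jN^{k-i}$ and the single edges cost $0$, so that all path costs differ. A cheaper path first deviates from a particle's own path, say in block $i$, by taking a longer edge. It then reaches $w_i$ no earlier than $\lambda_{w_i}$ and is late by~\eqref{eq:label}.
\end{example}

\begin{figure}[t]
\centering
\begin{tikzpicture}[->,thick,vx/.style={circle,draw,minimum size=26pt,inner sep=0pt}]
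\node[vx] (a) at (0,0) {$v_i$};
\node[vx] (b) at (4.5,0) {$w_i$};
\node[vx] (c) at (7.5,0) {$v_{i+1}$};
\draw (a) to[bend left=45] node[above] {$\tau=(N-1)/N$} (b);
\draw (a) to[bend right=15] node[above] {$\tau=1/N$} (b);
\draw (a) to[bend right=45] node[below] {$\tau=0$} (b);
\node at (2.25,0.7) {$\vdots$};
\draw (b) to node[above] {$\tau=0$} (c);
\end{tikzpicture}
\caption{One block of Example~\ref{ex:tight}.}
\label{fig:block}
\end{figure}

For the makespan we can do better, because a particle that follows the default edge at a fork need not be charged.

\begin{theorem}\label{thm:sigma}
Every graph $G$ satisfies $\mPoA(G)\le6\sigma(G)+2$.
\end{theorem}
\begin{proof}
Let $B$ be a default tree attaining $\sigma=\sigma(G)$. Consider a Nash flow with $M=M_f$, write $D^*=D^*(M)$, and let $x$ attain the maximum in~\eqref{eq:ff} for $T=D^*$. With $C=|x|$ we have
\begin{equation}\label{eq:quick}
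M+\sum_e\tau_ex_e=CD^*\;,
\end{equation}
and in particular $C>0$.

Give each edge $e=(v,w)$ two reference rates,
\[
r_e^+=\begin{cases}x_e&\text{if }e\notin B\;,\\ C&\text{if }e\in B\text{ and }v=s\;,\\ \sum_{e'\in\delta^-(v)}r_{e'}^-&\text{if }e\in B\text{ and }v\ne s\;,\end{cases}\qquad\qquad r_e^-=\min\{r_e^+,\nu_e\}\;.
\]
The recursion is well defined because $B$ has no cycle. By induction along it, $r_e^+\ge r_e^-\ge x_e$ for all $e$.

\begin{claim}\label{cl:sum}
For every $\Lambda>0$ we have $\sum_ex_ed_e\le(u-C)\lambda_s+\sigma(M+\Lambda C)+MD/\Lambda$.
\end{claim}
\begin{proof}
Let $U_e^+=X_e^+(r_e^+)+\Lambda r_e^+$ and $U_e^-=X_e^-(r_e^-)+\Lambda r_e^-$. Then
\begin{equation}\label{eq:edge}
x_ed_e\le r_e^-d_e\le U_e^+-U_e^-+W_e/\Lambda\;.
\end{equation}
If $r_e^+\le\nu_e$, this follows from Lemma~\ref{lem:excess}(a). Otherwise it follows from Lemma~\ref{lem:excess}(b) and $X_e^-(\nu_e)=0$.

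For $e\notin B$ we have $U_e^+\le m_e+\Lambda x_e$. Every path has at most $\sigma$ such edges, so these terms sum to at most $\sigma(M+\Lambda C)$ by~\eqref{eq:count}. For the default edge of $s$, \eqref{eq:source} gives $U_e^+\le(u-C)\lambda_s+\Lambda C$. For the default edge of any other vertex $v$, \eqref{eq:merge} gives $U_e^+\le\sum_{e'\in\delta^-(v)}U_{e'}^-$. These sums contain each edge outside $\delta^-(t)$ exactly once. Hence
\[
\sum_e(U_e^+-U_e^-)\le\sigma(M+\Lambda C)+(u-C)\lambda_s+\Lambda C-\sum_{e\in\delta^-(t)}U_e^-\;.
\]
The last sum is at least $\Lambda\sum_{e\in\delta^-(t)}x_e=\Lambda C$. The claim follows by summing~\eqref{eq:edge} over all edges and using $\sum_eW_e\le MD$.
\end{proof}

Take $\Lambda=2M/C$. By~\eqref{eq:static} and Claim~\ref{cl:sum},
\[
CD-\sum_e\tau_ex_e\le M+3\sigma M+\frac{CD}{2}\;.
\]
Together with~\eqref{eq:quick}, this yields $CD/2\le CD^*+3\sigma M\le(1+3\sigma)CD^*$.
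\end{proof}

\subsection{Acyclic networks}

In this subsection the graph is given, and only the instance is ours to choose.

\subsubsection{Throughput-price of anarchy.}

Koch and Skutella~\cite{ks} obtained their unbounded throughput ratio from a path with rapidly decreasing capacities. The same idea works inside every acyclic graph and meets our upper bound.

\begin{theorem}\label{thm:exact}
Every acyclic graph $G$ satisfies $\tPoA(G)=k(G)+1$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:fork} it suffices to prove the lower bound. Let $P\in\PP$ have $k=k(G)$ forks $v_1,\dots,v_k$, in this order, and let $e_i$ be the edge of $P$ that leaves $v_i$. Fix $\varepsilon\in(0,1)$ and a topological order of $G$. Let $i(v)$ be the number of vertices among $v_1,\dots,v_k$ that strictly precede $v$, and put $\lambda_v=\varepsilon^{-i(v)}$. These labels do not decrease along any edge, and along $P$ they increase only on $e_1,\dots,e_k$.

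Let $u=1$ and $D=\lambda_t$. The edge $e_i$ gets transit time $0$ and capacity $\varepsilon^i$. Every other edge $(v,w)$ gets transit time $\lambda_w-\lambda_v$ and capacity $1$. Choose any costs for which $P$ is a cheapest path.

Send the inflow of $[0,1)$ along $P$. It reaches $v\in P$ at rate $1/\lambda_v$ during $[0,\lambda_v)$, and~\eqref{eq:label} holds with equality on every edge. By Lemma~\ref{lem:cert} and the choice of costs, we obtain a Nash flow with $M_f=1$.

Next, build a static flow $x$ of value $1$ in topological order. At $v_i$, send $\varepsilon^i$ units into $e_i$ and the rest into another outgoing edge. This is possible because $v_i$ is a fork and receives at least $\varepsilon^{i-1}$ units. At every other vertex send everything into a single outgoing edge, which for a vertex of $P$ is the next edge of $P$. The flow $x$ is feasible. By~\eqref{eq:ff} and the identity in~\eqref{eq:static},
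\[
M^*(D)\ge1+\sum_{i=1}^k\varepsilon^i\big(\varepsilon^{-i}-\varepsilon^{1-i}\big)=1+k(1-\varepsilon)\;.
\]
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\begin{corollary}
The largest throughput-price of anarchy of a graph with $n\ge2$ vertices is exactly $n$.
\end{corollary}
\begin{proof}
The sink is not a fork, so $k(G)\le n-1$. Equality holds for a path in which every edge is doubled.
\end{proof}

\subsubsection{Makespan-price of anarchy.}

The \emph{Strahler numbers} $h(v)$ of an acyclic graph are defined from the sink backwards. Let $h(t)=0$. For $v\ne t$, let $j$ be the maximum of $h(w)$ over the edges $(v,w)\in\delta^+(v)$. Set $h(v)=j$ if exactly one edge attains this maximum, and $h(v)=j+1$ otherwise. The following properties are standard for trees~\cite{els}.

\begin{lemma}\label{lem:strahler}
Every acyclic graph satisfies $\sigma(G)=h(s)\le\log_2|\PP|$.
\end{lemma}
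\begin{proof}
Choose at each vertex an edge attaining the maximum as its default edge. Then $h$ never increases along an edge and strictly decreases along every non-default edge. So $\sigma(G)\le h(s)$.

Conversely, every $v\ne t$ has either an edge to a vertex with value $h(v)$, or two edges to vertices with value $h(v)-1$. In the second case any default tree misses one of the two. By induction, for every default tree some $v,t$-path has at least $h(v)$ non-default edges, and there are at least $2^{h(v)}$ paths from $v$ to $t$.
\end{proof}

\begin{theorem}\label{thm:sigmalow}
Every acyclic graph $G$ satisfies $\mPoA(G)\ge\sigma(G)/32$.
\end{theorem}

The construction splits the stream at a fork into an early and a late half, and delays the late half in a queue. Two difficulties arise. Streams with different delays must be synchronized by transit times where they merge, and the optimum must be able to avoid these transit times. Moreover, a queue needs a small capacity, which must not obstruct the optimum. A fixed point resolves both at once.

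\begin{proof}
Write $\sigma=\sigma(G)=h(s)$. At every vertex $v\ne t$, look at the edges attaining the maximum in the definition of $h(v)$. If there is one such edge, keep it. If there are several, keep two of them, call one \emph{early} and the other \emph{late}, and call $v$ a \emph{split vertex}. Let $H$ be the part of the resulting graph that is reachable from $s$, and let $S$ be its set of split vertices. Along an edge of $H$, the value $h$ drops by one if the tail is in $S$ and is unchanged otherwise. Every $s,t$-path of $H$ thus contains exactly $\sigma$ split vertices.

Let $\mathcal X$ be the polytope of static $s,t$-flows of value $1$ in $H$, without capacity constraints. For $x\in\mathcal X$ let $x_v$ be the flow through $v$, so that $\sum_{v\in S}x_v=\sigma$. Let $\rho\in\mathcal X$ be the flow that divides evenly at every split vertex. It is positive on all of $H$. For $x\in\mathcal X$ define edge lengths by
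\[
\gamma_e(x)=\begin{cases}\frac12\Big(1-\dfrac{x_v}{2\rho_v}\Big)_+&\text{if $e$ is the late edge of }v\in S\;,\\[1ex] 0&\text{otherwise}\;.\end{cases}
\]

\begin{claim}\label{cl:fix}
There is an $x\in\mathcal X$ with $\langle\gamma(x),y\rangle\le\langle\gamma(x),x\rangle$ for all $y\in\mathcal X$.
\end{claim}
\begin{proof}
This is the usual existence argument for static traffic equilibria~\cite{smith}. Let $\Pi$ be the Euclidean projection onto $\mathcal X$. The map $x\mapsto\Pi(x+\gamma(x))$ is continuous, so it has a fixed point $x\in\mathcal X$ by Brouwer's theorem. The optimality condition for the projection reads $\langle\gamma(x),y-x\rangle\le0$ for all $y\in\mathcal X$.
\end{proof}

Fix such an $x$ and write $\gamma=\gamma(x)$. Let $p_v$ be the maximum $\gamma$-length of an $s,v$-path in $H$. By Claim~\ref{cl:fix},
\begin{equation}\label{eq:long}
p_t=\langle\gamma,x\rangle\ge\langle\gamma,\rho\rangle\ge\sum_{v\in S}\frac{\rho_v}{4}\Big(1-\frac{x_v}{2\rho_v}\Big)=\frac\sigma4-\frac\sigma8=\frac\sigma8\;.
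\end{equation}

We now define the instance. Let $u=1$ and $D=p_t+1$, and let all costs be zero. An edge $e=(v,w)$ of $H$ gets transit time $\tau_e=p_w-p_v-\gamma_e\ge0$, and every other edge gets transit time $D$. Call a split vertex \emph{active} if its late edge has positive length. The early and the late edge of an active vertex $v$ get capacity $\rho_v/2$. All other edges get capacity $1$.

\begin{claim}\label{cl:nash}
This instance has a Nash flow with $M_f=1$.
\end{claim}
\begin{proof}
We route the inflow of $[0,1)$ inside $H$ so that every vertex $v$ of $H$ receives flow at rate $\rho_v$ during $[p_v,p_v+1)$. This is true for $s$. By induction along a topological order, it suffices to make each edge $e=(v,w)$ of $H$ release flow from its queue at rate $\rho_e$ during $[p_v+\gamma_e,\,p_v+\gamma_e+1)$. That flow reaches $w$ during $[p_w,p_w+1)$.

If $v$ is not active, its outgoing edges have length $0$ and capacity $1$. We send flow into each of them at rate $\rho_e$, and no queue forms. If $v$ is active, let $a\in(0,1/2]$ be the length of its late edge. Measuring time from $p_v$, we use the following inflow rates.
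\[
\begin{array}{l|ccc}
&[0,a)&[a,1-a)&[1-a,1)\\ \hline
\text{early edge}&\rho_v&\rho_v/2&0\\
\text{late edge}&0&\rho_v/2&\rho_v
\end{array}
\]
The queue of the early edge grows to $a\rho_v/2$ and is empty again at time $1$, so this edge releases flow at rate $\rho_v/2$ during $[0,1)$. The late edge has a queue of $a\rho_v/2$ at time $1$ and releases flow at rate $\rho_v/2$ during $[a,1+a)$. This completes the induction.

Put $\lambda_v=p_v+1\le D$ for the vertices of $H$ and $\lambda_v=D$ for all others. On an edge of $H$ we have $z_e(\lambda_v)=\nu_e\gamma_e$, so~\eqref{eq:label} holds with equality. On the other edges it holds because $\tau_e=D$. Lemma~\ref{lem:cert} finishes the proof.
\end{proof}

It remains to bound the optimum. An active vertex $v$ has $x_v<2\rho_v$, so $x/4$ is feasible. By~\eqref{eq:long} we have $\sum_e\tau_ex_e=p_t-\langle\gamma,x\rangle=0$. Therefore $M^*(4)\ge1$, and
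\[
\frac{D}{D^*(1)}\ge\frac{1+\sigma/8}{4}\ge\frac{\sigma}{32}\;.\qedhere
\]
\end{proof}

\begin{corollary}
A class of acyclic graphs has bounded throughput-price of anarchy if and only if its fork depth is bounded. It has bounded makespan-price of anarchy if and only if its Strahler number is bounded. Moreover, every acyclic graph satisfies $\mPoA(G)\le6\log_2|\PP|+2$.
\end{corollary}

\begin{example}
Take a path $s=v_1,\dots,v_k,t$ and add an edge from each $v_i$ to $t$. The path is a default tree, so $\sigma(G)=1$, whereas $k(G)=k$. Hence $\tPoA(G)=k+1$ and $\mPoA(G)\le8$.
\end{example}

\subsection{Zero transit times}

All lower bounds so far use transit times, as does the one in~\cite[Theorem~4.1]{oss}. On parallel paths, zero transit times improve the throughput bound from $2$ to $\e/(\e-1)$. In the classical model they even make equilibria optimal on every graph~\cite{ks}. We show that in the bicriteria model they improve the bound $k+1$ by at most one.

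\begin{theorem}\label{thm:zero}
Let $k\ge1$ and consider all instances with zero transit times on graphs of fork depth at most $k$. For either objective, the supremum of the price of anarchy over these instances lies in $[k,k+1]$.
\end{theorem}
\begin{proof}
The two objectives give the same ratio here, and the upper bound is Theorem~\ref{thm:fork}. For the lower bound fix an integer $L\ge1$. Define functions $\alpha_i$ and $\beta_i$ on $\{0,\dots,L\}$ as follows. Let $\alpha_0$ be the indicator function of $0$, let $\beta_0$ be the indicator function of $L$, and put
\[
\alpha_{i+1}(q)=\sum_{y\le q}\alpha_i(y)\;,\qquad\beta_{i+1}(y)=\sum_{q\ge y}\beta_i(q)\;.
\]
For $i\ge1$ both functions are positive, and $\beta_i(0)=\binom{L+i-1}{i-1}$. Applying the recursion twice gives
\begin{equation}\label{eq:twice}
\sum_{q\ge y}(q-y+1)\,\beta_i(q)=\beta_{i+2}(y)\;.
\end{equation}

The graph has layers $0,\dots,k$. Layer $0$ consists of $s=v_{0,0}$ and layer $k$ consists of $t=v_{k,L}$. Every other layer $i$ consists of $v_{i,0},\dots,v_{i,L}$. Let $u=\beta_{k+1}(0)$ and $D=L+1$. For every $0\le i<k$ and $y\le q$ for which
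\[
\nu_{i,y,q}=\alpha_i(y)\,\beta_{k-1-i}(q)
\]
is positive, add a vertex $w_{i,y,q}$ with the following edges. A \emph{narrow} edge of capacity $\nu_{i,y,q}$ leads from $w_{i,y,q}$ to $v_{i+1,q}$. A \emph{wide} edge of capacity $u$ leads to $w_{i,y,q}$ from every vertex $v_{i,y'}$ of layer $i$ with $y'\ge y$. All transit times and costs are zero. Only vertices of the layers $0,\dots,k-1$ can be forks, so the fork depth is at most $k$.

\begin{claim}\label{cl:zero}
This instance has a Nash flow with $M_f=u$.
\end{claim}
\begin{proof}
We route the inflow of $[0,1)$ so that the following holds for all $i$ and $y$. During $[y,y+1)$, each vertex of layer $i$ receives flow at a constant rate, these rates sum to $\alpha_i(y)\beta_{k+1-i}(y)$, and only vertices $v_{i,y'}$ with $y'\ge y$ receive any flow. No flow arrives after time $L+1$.

This is true for $i=0$. Suppose it is true for some $i<k$. During $[y,y+1)$, let each vertex of layer $i$ divide its inflow among the vertices $w_{i,y,q}$ in proportion to $(q-y+1)\nu_{i,y,q}$. The total volume is $u$ and the rates are constant on unit intervals, so no queue forms on a wide edge. By~\eqref{eq:twice}, the vertex $w_{i,y,q}$ receives flow at rate exactly $(q-y+1)\nu_{i,y,q}$ during $[y,y+1)$, and at no other time. Its narrow edge therefore delivers flow to $v_{i+1,q}$ at rate $\nu_{i,y,q}$ during $[y,q+1)$. During $[y',y'+1)$, only vertices $v_{i+1,q}$ with $q\ge y'$ receive flow, and their total rate is
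\[
\sum_{y\le y'}\,\sum_{q\ge y'}\alpha_i(y)\,\beta_{k-1-i}(q)=\alpha_{i+1}(y')\,\beta_{k-i}(y')\;.
\]
This completes the induction.

Give $v_{i,y}$ and $w_{i,y,q}$ the label $y+1$. All flow reaches each vertex before its label. Labels do not increase along wide edges, and the narrow edge $e$ leaving $w_{i,y,q}$ has $T_e(y+1)=q+1$. So~\eqref{eq:label} holds and Lemma~\ref{lem:cert} applies.
\end{proof}

For the optimum, saturate every narrow edge and supply $w_{i,y,q}$ from $v_{i,y}$. For $0<i<k$, the inflow and the outflow of $v_{i,y}$ are both equal to $\alpha_i(y)\beta_{k-i}(y)$. We thus obtain a feasible static flow of value $\beta_k(0)\le u$. Consequently
\[
\frac{M^*(D)}{M_f}\ge\frac{(L+1)\,\beta_k(0)}{\beta_{k+1}(0)}=\frac{k(L+1)}{L+k}\;,
\]
which tends to $k$ as $L\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bfa}
Umang Bhaskar, Lisa Fleischer, and Elliot Anshelevich.
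\newblock A Stackelberg strategy for routing flow over time.
\newblock {\em Games and Economic Behavior}, 92:232--247, 2015.

\bibitem{cdw}
Xujin Chen, Xiyuan Deng, and Changjun Wang.
\newblock Network topology that excludes Braess's paradox and maintains monotonicity in flows over time.
\newblock arXiv:2609.32738, 2026.

\bibitem{ccl}
Roberto Cominetti, Jos\'e Correa, and Omar Larr\'e.
\newblock Dynamic equilibria in fluid queueing networks.
\newblock {\em Operations Research}, 63(1):21--34, 2015.

\bibitem{cco}
Jos\'e Correa, Andr\'es Cristi, and Tim Oosterwijk.
\newblock On the price of anarchy for flows over time.
\newblock {\em Mathematics of Operations Research}, 47(2):1394--1411, 2022.

\bibitem{els}
Javier Esparza, Michael Luttenberger, and Maximilian Schlund.
\newblock A brief history of Strahler numbers.
\newblock In {\em Language and Automata Theory and Applications, LATA 2014}, pages 1--13. Springer, 2014.

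\bibitem{ft}
Lisa Fleischer and \'Eva Tardos.
\newblock Efficient continuous-time dynamic network flow algorithms.
\newblock {\em Operations Research Letters}, 23:71--80, 1998.

\bibitem{ff}
Lester~R. Ford and Delbert~R. Fulkerson.
\newblock Constructing maximal dynamic flows from static flows.
\newblock {\em Operations Research}, 6(3):419--433, 1958.

\bibitem{grv}
Lukas Graf, Laura Ritter, and Laura Vargas~Koch.
\newblock Long-term behavior of Nash flows over time with tolls.
\newblock arXiv:2611.36526, 2026.

\bibitem{ks}
Ronald Koch and Martin Skutella.
\newblock Nash equilibria and the price of anarchy for flows over time.
\newblock {\em Theory of Computing Systems}, 49(1):71--97, 2011.

\bibitem{oss}
Tim Oosterwijk, Daniel Schmand, and Marc Schr\"oder.
\newblock Bicriteria Nash flows over time.
\newblock {\em Games and Economic Behavior}, 147:19--37, 2024.
\newblock Statements and numbering refer to the preprint arXiv:2111.08589.

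\bibitem{smith}
Michael~J. Smith.
\newblock The existence, uniqueness and stability of traffic equilibria.
\newblock {\em Transportation Research Part B}, 13(4):295--304, 1979.

\bibitem{strahler}
Arthur~N. Strahler.
\newblock Quantitative analysis of watershed geomorphology.
\newblock {\em Transactions of the American Geophysical Union}, 38(6):913--920, 1957.

\bibitem{vickrey}
William~S. Vickrey.
\newblock Congestion theory and transport investment.
\newblock {\em The American Economic Review}, 59(2):251--260, 1969.

\end{thebibliography}

\end{document}
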